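\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newcommand{\R}{\mathbb R}
\newcommand{\ca}{\mathcal A}
\newcommand{\cb}{\mathcal B}
\newcommand{\hh}{\mathfrak H}
\newcommand{\bu}{\mathbf U}
\newcommand{\XX}{\mathbb X}
\newcommand{\vp}{\varphi}
\newcommand{\la}{\lambda}
\newcommand{\ga}{\gamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathrm d}
\newcommand{\Cr}{\mathrm{Cr}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Operator-norm calculus for $q$-Brownian motions]{On operator-norm calculus with respect to $q$-Brownian and $q$-fractional Brownian motions}
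\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{non-commutative stochastic calculus; $q$-Brownian motion; Burkholder--Gundy inequality; rough paths theory}
\subjclass[2020]{46L53, 60H05, 60L20, 60G22}

\begin{abstract}
We prove a Burkholder--Gundy inequality in operator norm for the It\^o integral against the $q$-Brownian motion, for every $q\in(-1,1)$ and with a constant of the optimal order $(1-|q|)^{-1/2}$.

We use it to construct a product L\'evy area, in the sense of Deya and Schott, above the $q$-fractional Brownian motion, for every $q\in(-1,1)$ and every Hurst index $H\in(\frac14,\frac12]$. The area is the limit of piecewise linear approximations along arbitrary partitions. The threshold $\frac14$, the H\"older exponent and the rate of convergence are optimal.
\end{abstract}

\maketitle

\section{Introduction: the $q$-Brownian motion and its fractional version}

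The $q$-Gaussian processes, constructed and studied by Bo\.zejko, K\"ummerer and Speicher \cite{BKS,BSp}, link fermionic ($q=-1$), free ($q=0$) and classical ($q=1$) probability. They take their values in a non-commutative probability space, that is, a von Neumann algebra $\ca$ with a normal faithful tracial state $\vp$. We write $\|Y\|_p:=\vp(|Y|^p)^{1/p}$, and recall that the trace determines the operator norm:
\begin{equation}\label{norm}
\|Y\|=\lim_{n\to\infty}\vp\big((Y^*Y)^n\big)^{1/2n}.
\end{equation}
Let $\mathcal P_2(p)$ be the set of pairings of $\{1,\dots,p\}$, and $\Cr(\pi)$ the number of crossings of a pairing $\pi$.

\begin{definition}
Let $q\in(-1,1)$. A family $\{Y_i\}$ of self-adjoint elements of $\ca$ is \emph{$q$-Gaussian} if its joint moments are given by
\begin{equation}\label{wick}
\vp(Y_{i_1}\cdots Y_{i_p})=\sum_{\pi\in\mathcal P_2(p)}q^{\Cr(\pi)}\prod_{\{a,b\}\in\pi}\vp(Y_{i_a}Y_{i_b}).
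\end{equation}
A \emph{$q$-fractional Brownian motion} ($q$-fBm) of Hurst index $H\in(0,1)$ is a $q$-Gaussian family $\{X_t\}_{t\ge0}$ with $\vp(X_sX_t)=\frac12(s^{2H}+t^{2H}-|t-s|^{2H})$. For $H=\frac12$, it is called a \emph{$q$-Brownian motion} ($q$-Bm) and denoted by $W$.
\end{definition}

To study an equation such as $\dd Y_t=f(Y_t)\,\dd X_t\,g(Y_t)$ within $\ca$, one needs to control stochastic integrals in operator norm. For the free Brownian motion, this control is the Burkholder--Gundy inequality of Biane and Speicher \cite[Theorem 3.2.1]{BS}. For $q\ne0$, Donati-Martin \cite{DM} defined the It\^o integral in $L^2(\vp)$. Deya and Schott \cite{DS18} pointed out that no operator-norm bound was known for it, and turned to their rough-path theory \cite{DS13}. That theory needs a single iterated integral, the \emph{product L\'evy area}
$$\int_s^t A\,(X_u-X_s)\,B\,\dd X_u,$$
estimated uniformly over the contractions $A,B$ that depend on the past of $s$. The main theorem of \cite{DS18} provides this area for $H=\frac12$ and $q\in[0,1)$, as a limit along dyadic partitions, with any H\"older exponent below $1$. The case $q<0$ is left open there.

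Three later works are close to ours.

\smallskip\noindent
$\bullet$ Chandra, Hairer and Peev \cite{CHP} treat every $q\in(-1,1)$. They measure the inserted operators in a Banach-algebra norm that is stronger than the operator norm, and obtain local solutions for analytic coefficients.

\smallskip\noindent
$\bullet$ Jekel, Kemp and Nikitopoulos \cite{JKN} develop It\^o integration and It\^o equations for the $q$-Bm in $L^p(\vp)$, $p<\infty$. For the free Brownian motion they also reach $p=\infty$, by means of \cite{BS}.

\smallskip\noindent
$\bullet$ For $q=0$ and $H\in(\frac14,\frac12)$, Deya and Schott \cite[Proposition 2.8]{DS19} construct the area for polynomial insertions, with a constant that depends on the polynomial. They express doubts about the existence of the uniform estimate required by \cite{DS13}.

\smallskip

We prove both missing estimates, for every $q\in(-1,1)$. The first one (Theorem \ref{thm:bg}) is the Burkholder--Gundy inequality. In its simplest form, it says that for adapted processes $A,B$,
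$$\Big\|\int_0^\infty A_t\,\dd W_t\,B_t\Big\|\le\frac{4\sqrt2}{\sqrt{1-|q|}}\Big(\int_0^\infty\|A_t\|^2\|B_t\|^2\,\dd t\Big)^{1/2}.$$
The order of the constant is optimal both as $q\to1$ and as $q\to-1$. General integrands are measured in the Haagerup tensor norm. We show that the smaller tensor norm of \cite{BS} cannot be used for any $q\ne0$.

The second one (Theorem \ref{thm:area}) gives a product L\'evy area above the $q$-fBm for all $H\in(\frac14,\frac12]$. It has the exact regularity $|t-s|^{2H}$, and the approximations along any partition $D$ converge to it at the optimal rate $|D|^{2H-1/2}$. They diverge for $H\le\frac14$, while the case $H>\frac12$ is covered by Young integration. As a consequence, the rough differential equations of \cite{DS13} are well posed for all $q\in(-1,1)$ and $H\in(\frac13,\frac12]$.

Two questions are not settled here. We determine the best Burkholder--Gundy constant only up to a universal factor. We also do not construct the third-order integrals that differential equations would require for $H\in(\frac14,\frac13]$.

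The proof of the first estimate follows the moment recursion of \cite{BS}. Freeness is replaced by Bo\.zejko's ultracontractivity \cite{Boz}, which also underlies \cite{CHP}. The ultracontractivity constant is exponentially large in $(1-|q|)^{-1}$, and we arrange the recursion so that only its logarithm enters. For the second estimate, we split the increments of the $q$-fBm into a part of bounded variation, determined by the past, and a part orthogonal to the past. This splitting is familiar in the commutative theory (see e.g.\ \cite{HL}).

Section \ref{sec:general} collects the results that we take from the literature. Section \ref{sec:bg} is devoted to the Burkholder--Gundy inequality and Section \ref{sec:area} to the product L\'evy area. Section \ref{sec:ito} compares the two constructions when $H=\frac12$.

\section{General results on rough paths and $q$-Gaussian algebras}\label{sec:general}

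\subsection{Tensor norms}
For $\bu=\sum_iA_i\otimes B_i$ in the algebraic tensor product $\ca\otimes\ca$, set $\bu\sharp Y:=\sum_iA_iYB_i$. The projective norm and the Haagerup norm are
$$\|\bu\|:=\inf\sum_i\|A_i\|\|B_i\|,\qquad \|\bu\|_h:=\inf\Big\|\sum_iA_iA_i^*\Big\|^{1/2}\Big\|\sum_iB_i^*B_i\Big\|^{1/2},$$
where the infima run over the representations of $\bu$. One has $\|\bu\|_h\le\|\bu\|$ and $\|\bu\sharp Y\|\le\|\bu\|_h\|Y\|$. In particular, $\|\cdot\|_h$ extends continuously to the projective completion $\ca\hat\otimes\ca$, and it suffices to prove our estimates for algebraic tensors.

If $\bu\in\cb\otimes\cb$ for a von Neumann subalgebra $\cb$, we may take $A_i,B_i\in\cb$ in the definition of $\|\bu\|_h$. To see this, apply the conditional expectation onto $\cb$ and the Kadison--Schwarz inequality.

\subsection{The product L\'evy area}
Let $X:[0,T]\to\ca$ be a self-adjoint $\ga$-H\"older path. Write $\delta X_{st}:=X_t-X_s$, and let $\ca_t$ be the unital $C^*$-algebra generated by $\{X_s\}_{s\le t}$.

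\begin{definition}[\cite{DS13}]
A \emph{product L\'evy area of order $2\ga$} above $X$ is a family of linear maps $\XX^2_{st}:\ca_s\hat\otimes\ca_s\to\ca_t$, $s<t$, such that
$$\mathcal N_{2\ga}[\XX^2]:=\sup_{s<t,\ \bu\ne0}\frac{\|\XX^2_{st}[\bu]\|}{|t-s|^{2\ga}\|\bu\|}<\infty$$
and, for $s<u<t$ and $\bu\in\ca_s\hat\otimes\ca_s$,
\begin{equation}\label{chen}
\XX^2_{st}[\bu]=\XX^2_{su}[\bu]+\XX^2_{ut}[\bu]+(\bu\sharp\delta X_{su})\,\delta X_{ut}.
\end{equation}
\end{definition}

For a partition $D$ of an interval, with mesh $|D|$, let $X^D$ be the linear interpolation of $X$ along $D$, and set
$$\XX^{2,D}_{st}[\bu]:=\int_s^t(\bu\sharp\delta X^D_{su})\,\dd X^D_u .$$
The pair $(X^D,\XX^{2,D})$ satisfies (\ref{chen}).

Let $\mathbf F_k$ be the class of functions $f(x)=\int e^{\imath\xi x}\mu(\dd\xi)$ with $\int(1+|\xi|^k)\,|\mu|(\dd\xi)<\infty$. We consider the equation
\begin{equation}\label{eq}
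Y_0=y_0\in\R,\qquad \dd Y_t=\sum_{i=1}^mf_i(Y_t)\,\dd X_t\,g_i(Y_t),
\end{equation}
where $(g_1,\dots,g_m)$ is either $(\bar f_1,\dots,\bar f_m)$ or $(\bar f_m,\dots,\bar f_1)$.

\begin{theorem}[{\cite[Theorems 4.15 and 4.17]{DS13}}]\label{thm:ds}
Let $\ga\in(\frac13,\frac12)$, let $\XX^2$ be a product L\'evy area of order $2\ga$ above $X$, and let $f_i\in\mathbf F_3$. Then (\ref{eq}), read with the rough integral against $(X,\XX^2)$, has a unique solution $Y$ on $[0,T]$ among the self-adjoint adapted controlled processes.

Suppose moreover that $|D^n|\to0$, that $X^{D^n}\to X$ in $\ga$-H\"older norm, and that $\mathcal N_{2\ga}[\XX^{2,D^n}-\XX^2]\to0$. Then the solutions of the ordinary equations driven by $X^{D^n}$ converge to $Y$ in $\ga$-H\"older norm.
\end{theorem}

\subsection{Chaoses and second quantization}
From now on, $q\in(-1,1)$ and $\hh:=L^2(\R;\R)$. We take for $\ca$ the von Neumann algebra generated, on the $q$-Fock space, by the $q$-Gaussian family $\{W(h)\}_{h\in\hh}$ with covariance $\langle h,g\rangle$. Let $P_s$ be multiplication by $\mathbf 1_{(-\infty,s]}$ in $\hh$, and let $\cb_s$ be the von Neumann algebra generated by $W(P_s\hh)$. We use three known facts.

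\smallskip\noindent
\textbf{(P1)} \cite{BKS} The map $h\mapsto W(h)$ is linear and $\|W(h)\|=\la_q\|h\|$, where $\la_q:=2/\sqrt{1-q}$. Every orthogonal transformation $O$ of $\hh$ induces a trace-preserving automorphism of $\ca$ sending $W(h)$ to $W(Oh)$.

\smallskip\noindent
\textbf{(P2)} \cite[Proposition 2.1]{Boz} Let $L^2(\vp)=\bigoplus_{n\ge0}\mathcal H_n$ be the chaos decomposition, with projections $\Pi_n$. Every $Y\in\mathcal H_n$ belongs to $\ca$, and
$$\|Y\|\le C_q^{3/2}(n+1)\|Y\|_2,\qquad C_q:=\prod_{m\ge1}(1-|q|^m)^{-1}.$$

\smallskip\noindent
\textbf{(P3)} \cite{BKS}, \cite[Theorem 3.1]{DM} The second quantization $\Gamma_q:=\sum_nq^n\Pi_n$ is a unital, trace-preserving contraction of $\ca$ that leaves each $\cb_s$ invariant. If $a,b\in\cb_s$ and $P_sh=0$, then
$$\vp(aW(h))=0,\qquad\vp\big(aW(h)bW(h)\big)=\|h\|^2\,\vp\big(a\,\Gamma_q(b)\big).$$

\smallskip
We realize the $q$-Bm as $W_t:=W(\mathbf 1_{[0,t]})$. For $H<\frac12$, we realize the $q$-fBm as $X_t:=W(x_t)$, where
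\begin{equation}\label{mvn}
x_t(w):=c_H\big[(t-w)_+^{H-1/2}-(-w)_+^{H-1/2}\big]
\end{equation}
is the Mandelbrot--Van Ness kernel \cite{MvN}, normalized by $\|\delta x_{st}\|=|t-s|^H$. For $H=\frac12$ we set $x_t:=\mathbf 1_{[0,t]}$. In all cases $\ca_t\subset\cb_t$. This choice costs no generality: by (\ref{norm}), the law of $X$ determines the $C^*$-algebras $\ca_t$ up to isomorphism.

\section{A Burkholder--Gundy inequality in operator norm}\label{sec:bg}

A \emph{simple adapted biprocess} is a finite sum $\bu=\sum_k\bu^k\mathbf 1_{[t_k,t_{k+1})}$ with $0\le t_0<t_1<\cdots$ and $\bu^k\in\cb_{t_k}\otimes\cb_{t_k}$. Its It\^o integral is $\int_0^\infty\bu_t\sharp\dd W_t:=\sum_k\bu^k\sharp\delta W_{t_kt_{k+1}}$.

\begin{theorem}\label{thm:bg}
Let $q\in(-1,1)$, and let $\kappa_q$ be the smallest constant such that
\begin{equation}\label{bg}
\Big\|\int_0^\infty\bu_t\sharp\dd W_t\Big\|\le\kappa_q\Big(\int_0^\infty\|\bu_t\|_h^2\,\dd t\Big)^{1/2}
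\end{equation}
for every simple adapted biprocess $\bu$. Then
$$\frac1{\sqrt{2(1-|q|)}}\le\kappa_q\le\frac{4\sqrt2}{\sqrt{1-|q|}}.$$
The lower bound remains true if $\|\bu_t\|_h$ is replaced by the projective norm.
\end{theorem}

The integral and (\ref{bg}) thus extend to the closure of the simple adapted biprocesses for the norm on the right-hand side. In particular, if $\bu:[0,T]\to\ca\hat\otimes\ca$ is continuous and adapted, its left-point Riemann sums converge in operator norm. Their limit is the $L^2(\vp)$-integral of \cite{DM}.

The proof rests on two lemmas. The first one is our substitute for freeness. Set
$$K_q:=C_q^3\sum_{n\ge0}(n+1)^2|q|^n=C_q^3\,\frac{1+|q|}{(1-|q|)^3}.$$

\begin{lemma}\label{lem:two}
Let $\bu\in\cb_t\otimes\cb_t$, $Z:=\bu\sharp\delta W_{t,t+\eps}$ and $\sigma^2:=\eps\|\bu\|_h^2$. For all $a,b\in\cb_t$,
$$\|Zb\|_2\le\sigma\|b\|_2,\qquad\|aZ\|_2\le\sigma\|a\|_2,\qquad\|aZb\|_2\le\sigma\sqrt{K_q}\,\|a\|_2\|b\|_2 .$$
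\end{lemma}

\begin{proof}
Write $Y:=\delta W_{t,t+\eps}$ and $\bu=\sum_iA_i\otimes B_i$ with $A_i,B_i\in\cb_t$. Set $\alpha:=\|\sum_iA_iA_i^*\|$ and $\beta:=\|\sum_iB_i^*B_i\|$. By (P3),
\begin{equation}\label{xy}
\|xYy\|_2^2=\eps\,\vp\big(x^*x\,\Gamma_q(yy^*)\big),\qquad x,y\in\cb_t.
\end{equation}
Use the inequality $|\sum_iA_iT_i|^2\le\alpha\sum_iT_i^*T_i$, and then (\ref{xy}) with $x=1$. This gives
$$\|Zb\|_2^2\le\alpha\sum_i\|YB_ib\|_2^2=\eps\alpha\sum_i\|B_ib\|_2^2\le\eps\alpha\beta\|b\|_2^2 .$$
The first bound follows by taking the infimum over the representations of $\bu$, and the second one by taking adjoints.

For $c\in\ca$, we have $\|\Pi_nc\|_2^2=\vp(c\,(\Pi_nc)^*)\le\|c\|_1\|\Pi_nc\|$. So (P2) yields $\|\Pi_nc\|_2\le C_q^{3/2}(n+1)\|c\|_1$. Expanding (\ref{xy}) along the chaoses, we obtain
$$\|xYy\|_2^2\le\eps\sum_n|q|^n\|\Pi_n(x^*x)\|_2\|\Pi_n(yy^*)\|_2\le\eps K_q\|x\|_2^2\|y\|_2^2 .$$
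Hence, by the Cauchy--Schwarz inequality,
$$\|aZb\|_2\le\sqrt{\eps K_q}\sum_i\|aA_i\|_2\|B_ib\|_2\le\sqrt{\eps K_q\alpha\beta}\,\|a\|_2\|b\|_2,$$
which gives the third bound.
\end{proof}

The second lemma concerns a sequence lying between the Catalan numbers and the factorials. Its exponential growth rate is only logarithmic in the parameter $K$.

\begin{lemma}\label{lem:seq}
Let $K\ge1$, $\beta_0:=1$ and $\beta_n:=\sum_{i+j=n-1}\min(\beta_{n-1},K\beta_i\beta_j)$ for $n\ge1$. If $L\ge1$ is an integer such that $K\le(4e)^{L-1}$, then $\limsup_n\beta_n^{1/n}\le4L$.
\end{lemma}

\begin{proof}
Clearly $\beta_n\le n!$. At most $2L$ terms of the sum have $i<L$ or $j<L$, so
$$\beta_n\le2L\beta_{n-1}+K\sum_{i+j=n-1,\ i,j\ge L}\beta_i\beta_j .$$
Set $z:=1/(4L)$, $\eta:=L!\,z^L$ and $T_N:=\sum_{n=L}^N\beta_nz^n$. Then $T_L\le\eta$. Multiplying the last inequality by $z^n$ and summing over $L<n\le N+1$, we get
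$$T_{N+1}\le\eta+\tfrac12T_N+\tfrac K{4L}T_N^2 .$$
Since $L!\le L^{L+1}e^{1-L}$, we have $4K\eta/L\le K(4e)^{1-L}\le1$. Therefore $T_N\le4\eta$ implies $T_{N+1}\le\eta+2\eta+\eta$. By induction, $\beta_n\le4\eta(4L)^n$ for all $n\ge L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bg}]
Fix a simple adapted biprocess $\bu$ and set
$$M_t:=\int_0^t\bu_u\sharp\dd W_u,\qquad m_n(t):=\vp\big((M_t^*M_t)^n\big),\qquad v(t):=\int_0^t\|\bu_u\|_h^2\,\dd u .$$

\noindent\emph{Step 1: Expansion of the moments.}
Let $n\ge1$, and let $\bu$ be constant on $[t,t+\eps)$. Write $M:=M_t$, $Q:=M^*M$, $R:=MM^*$ and $Z:=\bu_t\sharp\delta W_{t,t+\eps}$. For $i,j\ge0$, set
$$\theta_{i,j}:=\vp(Q^iZ^*R^jZ)=\|R^{j/2}ZQ^{i/2}\|_2^2 .$$
We expand $m_n(t+\eps)=\vp\big(((M+Z)^*(M+Z))^n\big)$ according to the number of factors $Z$ or $Z^*$. The terms of order one vanish by (P3). Those of order at least three are $O(\eps^{3/2})$, uniformly in $t$, because $M_t$ is bounded and $\|Z\|=O(\sqrt\eps)$. By traciality, the terms of order two add up to
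$$n\sum_{i+j=n-1}\theta_{i,j}+n\,\mathrm{Re}\sum_{i+j=n-2}\vp\big(ZQ^iM^*ZQ^jM^*\big).$$
Since $Q^iM^*=Q^{i/2}M^*R^{i/2}$, the last trace equals
$$\vp\big([M^*R^{j/2}ZQ^{i/2}]\,[M^*R^{i/2}ZQ^{j/2}]\big).$$
Its modulus is at most $(\theta_{i,j+1}\theta_{j,i+1})^{1/2}\le\frac12(\theta_{i,j+1}+\theta_{j,i+1})$. Thus
\begin{equation}\label{step}
m_n(t+\eps)-m_n(t)\le2n\sum_{i+j=n-1}\theta_{i,j}+O(\eps^{3/2}).
\end{equation}

\noindent\emph{Step 2: Two bounds on $\theta_{i,j}$.}
Let $\sigma^2:=\eps\|\bu_t\|_h^2$, and note that $\vp(Q^i)=\vp(R^i)=m_i(t)$. Lemma \ref{lem:two} gives
$$\theta_{i,j}\le\sigma^2K_q\,m_i(t)m_j(t),\qquad\theta_{i,0}\le\sigma^2m_i(t),\qquad\theta_{0,j}\le\sigma^2m_j(t).$$
Right multiplication by $Q$ and left multiplication by $R$ are commuting positive operators on $L^2(\vp)$. If $\nu$ is their joint spectral measure at the vector $Z$, then $\theta_{i,j}=\int x^iy^j\,\nu(\dd x,\dd y)$. For $i+j\ge1$ and $x,y\ge0$, one has $x^iy^j\le\frac i{i+j}x^{i+j}+\frac j{i+j}y^{i+j}$. It follows that $\theta_{i,j}\le\sigma^2m_{i+j}(t)$ for all $i,j\ge0$.

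\smallskip\noindent\emph{Step 3: The upper bound.}
Insert both bounds into (\ref{step}), sum over a fine partition and let its mesh tend to $0$. Since the functions $m_i$ are continuous, we get
$$m_n(t)\le2n\int_0^t\|\bu_u\|_h^2\sum_{i+j=n-1}\min\big(m_{n-1}(u),K_q\,m_i(u)m_j(u)\big)\,\dd u .$$
By induction on $n$, it follows that $m_n(t)\le\beta_n\,(2v(t))^n$, where $\beta_n$ is the sequence of Lemma \ref{lem:seq} for $K=K_q$. With (\ref{norm}), this shows that $\kappa_q^2\le8L$ for every integer $L\geq1$ such that $K_q\le(4e)^{L-1}$.

Set $r:=|q|$ and $\rho:=r/(1-r)$. As $1-r^k\ge kr^{k-1}(1-r)$, we have
$$\log C_q=\sum_{k\ge1}\frac{r^k}{k(1-r^k)}\le\frac{\pi^2}6\rho .$$
Therefore $\log K_q\le(\frac{\pi^2}2+4)\rho\le4\rho\log(4e)$, and we can choose $L\le2+4\rho\le4/(1-r)$. This gives $\kappa_q^2\le32/(1-|q|)$.

\smallskip\noindent\emph{Step 4: The lower bound.}
Taking $\bu=(1\otimes1)\mathbf 1_{[0,1)}$ shows that $\kappa_q\ge\la_q$, which is enough for $q\ge0$. For $q=-r<0$, set
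$$Y_k:=\delta W_{k-1,k},\qquad G_k:=\imath\,(Y_{2k-1}Y_{2k}-Y_{2k}Y_{2k-1}),\qquad S_N:=N^{-1/2}\sum_{k=1}^NG_k .$$
Then $S_N$ is the integral of the biprocess equal to $\imath N^{-1/2}(Y_{2k-1}\otimes1-1\otimes Y_{2k-1})$ on $[2k-1,2k)$ for $k\le N$, and to zero elsewhere. For this biprocess, $(\int\|\bu_t\|^2\dd t)^{1/2}\le2\la_q$.

We compute the limit moments of $S_N$, in a special case of the central limit phenomenon of \cite{DNN}. By (\ref{wick}), $\vp(G_k^2)=2(1-q)$, and $\vp(G_{k_1}\cdots G_{k_{2n}})$ vanishes if some index occurs only once. Among the other multi-indices, only $O(N^{n-1})$ have an index occurring three times or more. Finally, if the equal indices form a pairing $\pi$, each crossing of $\pi$ produces four crossings of the variables $Y_k$, and the trace equals $q^{4\Cr(\pi)}(2-2q)^n$. Hence
$$\lim_{N\to\infty}\vp(S_N^{2n})=(2-2q)^n\sum_{\pi\in\mathcal P_2(2n)}q^{4\Cr(\pi)} .$$
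These are the moments of a $q^4$-Gaussian variable, so $\liminf_N\|S_N\|\ge\sqrt{2-2q}\,\la_{q^4}$ by (P1). We conclude that
$$\kappa_q\ge\frac{\sqrt{2-2q}\,\la_{q^4}}{2\la_q}=\frac{1+r}{\sqrt{2(1-r^4)}}\ge\frac1{\sqrt{2(1-r)}} .$$
Both examples were estimated in the projective norm.
\end{proof}

\begin{remark}
For $q=0$ we have $K_q=1$ and $L=1$, and Step 3 returns the constant $2\sqrt2$ of \cite{BS}. In that paper, integrands are measured in the norm $\|\cdot\|_{\min}$ of $\ca\otimes_{\min}\ca^{\mathrm{op}}$. \emph{With that norm, (\ref{bg}) is false for every $q\ne0$, whatever the constant.} The obstruction is of the kind exploited in \cite{BCKW}.

Indeed, let $\bu_d:=\sum_{k=1}^dY_k\otimes Y_k$, with $Y_k$ as in Step 4. Apply (\ref{wick}) to both factors. Each pair of pairings leaves at most $d^n$ choices of indices, so
$$(\vp\otimes\vp)(\bu_d^{2n})\le d^n\Big(\sum_{\pi\in\mathcal P_2(2n)}|q|^{\Cr(\pi)}\Big)^2\le d^n\la_{|q|}^{4n}.$$
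Thus $\|\bu_d\|_{\min}\le\la_{|q|}^2\sqrt d$. On the other hand, $\vp((\bu_d\sharp Y_{d+1})Y_{d+1})=qd$, so $\|\bu_d\sharp Y_{d+1}\|\ge|q|d$.
\end{remark}

\section{A product L\'evy area above the $q$-fractional Brownian motion}\label{sec:area}

In this section, $X_t=W(x_t)$ is a $q$-fBm of Hurst index $H\le\frac12$, and $T>0$ is arbitrary.

\begin{theorem}\label{thm:area}
Let $q\in(-1,1)$ and $H\in(\frac14,\frac12]$. There exist a product L\'evy area $\XX^2$ of order $2H$ above $X$, and a constant $C$ depending only on $H$, with the following properties. For all $0\le s<t\le T$, all $\bu\in\ca_s\hat\otimes\ca_s$ and every partition $D$ of $[0,T]$,
\begin{align}
\|\XX^2_{st}[\bu]\|&\le\frac C{1-|q|}\,\|\bu\|_h\,|t-s|^{2H},\label{a1}\\
\|\XX^{2,D}_{st}[\bu]-\XX^2_{st}[\bu]\|&\le\frac C{1-|q|}\,\|\bu\|_h\,\min(|D|,t-s)^{2H-\frac12}\,|t-s|^{\frac12}.\label{a2}
\end{align}
Moreover, for every $\ga\in[\frac14,H)$, the $\ga$-H\"older norm of $X^D-X$ is $O(|D|^{H-\ga})$ and $\mathcal N_{2\ga}[\XX^{2,D}-\XX^2]=O(|D|^{2(H-\ga)})$.
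\end{theorem}

Together with Theorem \ref{thm:ds}, this immediately gives the following result.

\begin{corollary}
Let $q\in(-1,1)$, $\frac13<\ga<H\le\frac12$ and $f_i\in\mathbf F_3$. Then the rough equation (\ref{eq}) driven by the $q$-fBm has a unique solution on $[0,T]$. It is the limit, in $\ga$-H\"older norm, of the solutions driven by $X^D$ as $|D|\to0$.
\end{corollary}

\begin{remark}
For $H=\frac12$, $q\ge0$ and dyadic partitions, the convergence is the main theorem of \cite{DS18}. The proof given there compares pairings term by term. Its extension to inserted polynomials with signed coefficients needs an additional argument: the intermediate bound in terms of $\|\sum_iA_iB_i\|$ fails for $\bu=X_s\otimes1-1\otimes X_s$. Our proof does not use that result.
\end{remark}

We first reduce the problem to estimates in $\hh\otimes\hh$, the algebraic tensor product. For $k\in\hh\otimes\hh$, let $\|k\|_{(2)}$ be its Hilbert norm and $\|k\|_{(1)}$ its projective norm. Write $f\wedge g:=f\otimes g-g\otimes f$, and define a linear map $I_\bu$ on $\hh\otimes\hh$ by
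$$I_\bu(f\otimes g):=(\bu\sharp W(f))\,W(g).$$

\begin{lemma}\label{lem:ins}
If $s\geq0$, $\bu\in\cb_s\otimes\cb_s$ and $k\in\hh\otimes\hh$ is antisymmetric, then
$$\|I_\bu(k)\|\le\frac{16}{1-|q|}\,\|\bu\|_h\,\Big(\|k\|_{(2)}+\|(P_s\otimes1)k\|_{(1)}\Big).$$
\end{lemma}

\begin{proof}
Set $P:=P_s$ and $P^\perp:=1-P$, and decompose
$$k=k'+(P\otimes1)k+(P^\perp\otimes P)k,\qquad k':=(P^\perp\otimes P^\perp)k .$$
By antisymmetry, $\|(P^\perp\otimes P)k\|_{(1)}\le\|(1\otimes P)k\|_{(1)}=\|(P\otimes1)k\|_{(1)}$. By (P1), the last two terms therefore contribute at most $2\la_q^2\|\bu\|_h\|(P\otimes1)k\|_{(1)}$, and $2\la_q^2\le8/(1-|q|)$.

The tensor $k'$ is real, antisymmetric and of finite rank. So $k'=\sum_{j=1}^N\alpha_j\,f_j\wedge g_j$, where $f_1,g_1,\dots,f_N,g_N$ are orthonormal in $P^\perp\hh$ and $2\sum_j\alpha_j^2=\|k'\|_{(2)}^2\le\|k\|_{(2)}^2$. An orthogonal transformation that fixes $P\hh$ pointwise induces an automorphism that fixes $\cb_s$ pointwise. We may thus assume that
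$$f_j=\mathbf 1_{[s+2j-2,\,s+2j-1)},\qquad g_j=\mathbf 1_{[s+2j-1,\,s+2j)}.$$
Write $\bu=\sum_iA_i\otimes B_i$. Then $I_\bu(k')$ is the It\^o integral of the simple adapted biprocess equal to
$$\alpha_j\Big[(\bu\sharp W(f_j))\otimes1-\sum_iA_i\otimes B_iW(f_j)\Big]$$
on the support of $g_j$. This tensor has Haagerup norm at most $2|\alpha_j|\la_q\|\bu\|_h$. Theorem \ref{thm:bg} now gives $\|I_\bu(k')\|\le\sqrt2\,\kappa_q\la_q\|\bu\|_h\|k\|_{(2)}$, and $\sqrt2\,\kappa_q\la_q\le16/(1-|q|)$.
\end{proof}

Next we record two classical properties of the curve $x$. For an interval $J=[u,v]$, write $\delta x_J:=\delta x_{uv}$.

\begin{lemma}\label{lem:cov}
Let $0<H\le\frac12$.

\noindent(i) For $0\le s\le u\le v$, one has $\|P_s\delta x_{uv}\|\le C\,[(v-s)^H-(u-s)^H]$, where $C$ depends only on $H$.

\noindent(ii) If the intervals $J_1,\dots,J_N$ have disjoint interiors, then $\sum_{j\ne i}|\langle\delta x_{J_i},\delta x_{J_j}\rangle|\le|J_i|^{2H}$ for each $i$. Moreover, for all real $c_{ij}$,
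$$\Big\|\sum_{i,j}c_{ij}\,\delta x_{J_i}\otimes\delta x_{J_j}\Big\|_{(2)}^2\le4\sum_{i,j}c_{ij}^2\,|J_i|^{2H}|J_j|^{2H}.$$
\end{lemma}

\begin{proof}
(i) For $H=\frac12$, the left-hand side vanishes. For $H<\frac12$ and $w<s$, formula (\ref{mvn}) gives $\delta x_{uv}(w)=c_H(H-\frac12)\int_u^v(r-w)^{H-3/2}\,\dd r$. The norm of $(r-\cdot)^{H-3/2}$ in $L^2(-\infty,s)$ is $(r-s)^{H-1}/\sqrt{2-2H}$, and we conclude by Minkowski's inequality.

(ii) After adding intervals, we may assume that the $J_j$ partition some $[a,b]$. By concavity of $r\mapsto r^{2H}$, we have $\langle\delta x_{J_i},\delta x_{J_j}\rangle\le0$ for $i\ne j$. On the other hand, if $J_i=[u,v]$,
$$\sum_j\langle\delta x_{J_i},\delta x_{J_j}\rangle=\tfrac12\big[(b-u)^{2H}-(b-v)^{2H}+(v-a)^{2H}-(u-a)^{2H}\big]\ge0 .$$
This proves the first claim. It implies that $\|\sum_ic_i\delta x_{J_i}\|^2\le2\sum_ic_i^2|J_i|^{2H}$. In other words, the map from $\ell^2$ to $\hh$ sending the $i$-th basis vector to $|J_i|^{-H}\delta x_{J_i}$ has norm at most $\sqrt2$. Its tensor square has norm at most $2$, which is the second claim.
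\end{proof}

For a partition $\Delta=\{s=u_0<\dots<u_N=t\}$ of $[s,t]$, set
$$a(\Delta):=\frac12\sum_{i<j}\delta x_{u_iu_{i+1}}\wedge\delta x_{u_ju_{j+1}} .$$
Computing the integral of the piecewise linear path $X^\Delta$, we find
\begin{equation}\label{poly}
\XX^{2,\Delta}_{st}[\bu]=\tfrac12(\bu\sharp\delta X_{st})\,\delta X_{st}+I_\bu(a(\Delta)).
\end{equation}
If $\Delta'$ refines $\Delta$, grouping the increments of $\Delta'$ according to the cells of $\Delta$ gives
\begin{equation}\label{add}
a(\Delta')-a(\Delta)=\sum_ia\big(\Delta'\cap[u_i,u_{i+1}]\big).
\end{equation}
The first estimate of the next lemma adapts the dyadic scheme of Coutin and Qian \cite{CQ} to arbitrary partitions.

\begin{lemma}\label{lem:ker}
Let $H\in(\frac14,\frac12]$, let $\Delta\subset\Delta'$ be partitions of $[s,t]$, and set $k:=a(\Delta')-a(\Delta)$. There is a constant $C$, depending only on $H$, such that
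$$\|k\|_{(2)}\le C\,|\Delta|^{2H-\frac12}|t-s|^{\frac12},\qquad\|(P_s\otimes1)k\|_{(1)}\le C\,|\Delta|^H|t-s|^H .$$
\end{lemma}

\begin{proof}
Set $\ell_i:=u_{i+1}-u_i$, and for $r\in[s,t]$ let $p(r):=\min\{w\in\Delta':w\ge r\}$. Let $\Delta_m$ be the set of the points $p(u_i+j2^{-m}\ell_i)$, for all $i$ and $0\le j\le2^m$. These partitions increase with $m$, from $\Delta_0=\Delta$ to $\Delta_m=\Delta'$ for large $m$.

Fix $m$, and set $r_{i,j}:=u_i+j2^{-m-1}\ell_i$. For $0\le j<2^m$, consider the possibly degenerate intervals
$$J_{ij}:=[p(r_{i,2j}),p(r_{i,2j+1})],\qquad J'_{ij}:=[p(r_{i,2j+1}),p(r_{i,2j+2})].$$
They have disjoint interiors, and by (\ref{add}),
$$a(\Delta_{m+1})-a(\Delta_m)=\frac12\sum_{i,j}\delta x_{J_{ij}}\wedge\delta x_{J'_{ij}} .$$
If $|J'_{ij}|>0$, then $p(r_{i,2j+1})<r_{i,2j+2}$, and so $|J_{ij}|\le2^{-m}\ell_i$. Besides, $\sum_j|J'_{ij}|^{2H}\le2^{m(1-2H)}\ell_i^{2H}$ by concavity. Lemma \ref{lem:cov}(ii) therefore yields
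$$\|a(\Delta_{m+1})-a(\Delta_m)\|_{(2)}^2\le2\sum_{i,j}|J_{ij}|^{2H}|J'_{ij}|^{2H}\le2\cdot2^{-m(4H-1)}\sum_i\ell_i^{4H}.$$
Since $4H>1$, the square roots of these bounds are summable in $m$, and $\sum_i\ell_i^{4H}\le|\Delta|^{4H-1}|t-s|$. The first estimate follows.

For the second one, observe that
$$a\big(\Delta'\cap[u_i,u_{i+1}]\big)=\frac12\sum_{[u,v]}\delta x_{uv}\otimes\big(\delta x_{vu_{i+1}}-\delta x_{u_iu}\big),$$
where $[u,v]$ runs over the cells of $\Delta'$ contained in $[u_i,u_{i+1}]$. The right factor has norm at most $2|\Delta|^H$. By (\ref{add}), we get $\|(P_s\otimes1)k\|_{(1)}\le|\Delta|^H\sum_{[u,v]}\|P_s\delta x_{uv}\|$, the sum being now over all the cells of $\Delta'$. The bound of Lemma \ref{lem:cov}(i) telescopes, so this sum is at most $C|t-s|^H$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:area}]
We may assume that $\bu\in\ca_s\otimes\ca_s$. The notation $A\lesssim B$ stands for $A\le C(1-|q|)^{-1}\|\bu\|_h\,B$, with $C$ depending only on $H$. We shall use that $\la_q^2\le4/(1-|q|)$ and, since $H\le\frac12$, that
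\begin{equation}\label{cmp}
\eta^H|t-s|^H\le\eta^{2H-\frac12}|t-s|^{\frac12}\qquad\text{for }0<\eta\le t-s .
\end{equation}

\noindent\emph{Step 1: Construction.}
Let $\Delta\subset\Delta'$ be partitions of $[s,t]$. Combining (\ref{poly}), Lemmas \ref{lem:ins} and \ref{lem:ker}, and (\ref{cmp}), we get
$$\|\XX^{2,\Delta'}_{st}[\bu]-\XX^{2,\Delta}_{st}[\bu]\|\lesssim|\Delta|^{2H-\frac12}|t-s|^{\frac12}.$$
Any two partitions have a common refinement. Hence $\XX^{2,\Delta}_{st}[\bu]$, which belongs to $\ca_t$, converges as $|\Delta|\to0$ to some $\XX^2_{st}[\bu]\in\ca_t$, and
\begin{equation}\label{rate}
\|\XX^2_{st}[\bu]-\XX^{2,\Delta}_{st}[\bu]\|\lesssim|\Delta|^{2H-\frac12}|t-s|^{\frac12}.
\end{equation}
The choice $\Delta=\{s,t\}$ gives (\ref{a1}). Identity (\ref{chen}) follows by passing to the limit along partitions that contain the intermediate point.

\smallskip\noindent\emph{Step 2: Partitions that need not contain $s$ and $t$.}
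Let $D$ be a partition of $[0,T]$ and $\eta:=\min(|D|,t-s)$. If $[u,v]$ lies within a cell of $D$, then $\|\delta X^D_{uv}\|\le\la_q|v-u|^H$ and $\XX^{2,D}_{uv}[\bu]=\frac12(\bu\sharp\delta X^D_{uv})\delta X^D_{uv}$. For general $u<v$, it follows that $\|\delta X^D_{uv}\|\le3\la_q|v-u|^H$.

If $D\cap[s,t]$ is empty, then $\eta=t-s$ and both areas are $\lesssim|t-s|^{2H}$, so (\ref{a2}) holds. Otherwise, let $s'\le t'$ be the first and last points of $D\cap[s,t]$, so that $s'-s\le\eta$ and $t-t'\le\eta$. With the convention that areas vanish on the diagonal, (\ref{chen}) gives
$$\XX^2_{st}[\bu]-\XX^2_{s't'}[\bu]=\XX^2_{ss'}[\bu]+\XX^2_{t't}[\bu]+(\bu\sharp\delta X_{ss'})\delta X_{s't}+(\bu\sharp\delta X_{s't'})\delta X_{t't}.$$
The same identity holds for $(X^D,\XX^{2,D})$. In both cases, each term on the right has norm $\lesssim\eta^H|t-s|^H$. The difference $\XX^{2,D}_{s't'}[\bu]-\XX^2_{s't'}[\bu]$ is bounded by (\ref{rate}), applied to $\Delta=D\cap[s',t']$, whose mesh is at most $\eta$. In view of (\ref{cmp}), this proves (\ref{a2}).

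\smallskip\noindent\emph{Step 3: H\"older norms.}
Let $\ga\in[\frac14,H)$. Since $\|X^D_u-X_u\|\le\la_q|D|^H$ for every $u$, we have
$$\|\delta(X^D-X)_{st}\|\le4\la_q\eta^H\le4\la_q|D|^{H-\ga}|t-s|^\ga .$$
Finally, $\eta^{2H-1/2}|t-s|^{1/2}\le|D|^{2(H-\ga)}|t-s|^{2\ga}$, so the last assertion follows from (\ref{a2}).
\end{proof}

We now check that the theorem is sharp. The self-adjoint part of $\XX^2_{st}[1\otimes1]$ is $\frac12(\delta X_{st})^2$, whose norm is $\frac2{1-q}|t-s|^{2H}$. So the exponent in (\ref{a1}) is optimal, and so is the order of the constant as $q\to1$. The next result shows that the rate $|D|^{2H-1/2}$ cannot be improved, and that the approximations do not converge for $H\le\frac14$. The divergence was proved for $q=0$ in \cite{DS19}, and both facts mirror the commutative case \cite{CQ,NTU}.

\begin{proposition}
Let $q\in(-1,1)$ and $0<H\le\frac12$, and let $D^n$ be the dyadic partition of $[0,1]$ with mesh $2^{-n}$. Then
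$$\big\|\XX^{2,D^{n+1}}_{01}[1\otimes1]-\XX^{2,D^n}_{01}[1\otimes1]\big\|_2^2\ge\frac{1-q}8\,2^{-(n+1)(4H-1)} .$$
\end{proposition}

\begin{proof}
Set $\ell:=2^{-n-1}$ and $d_i:=\delta x_{i\ell,(i+1)\ell}$, and write $\langle d_i,d_j\rangle=\ell^{2H}\varrho(i-j)$. By (\ref{poly}) and (\ref{add}), the difference of the two areas is $I_{1\otimes1}(k)$, where $k=\frac12\sum_{0\le j<2^n}d_{2j}\wedge d_{2j+1}$. Since $k$ is antisymmetric, (\ref{wick}) gives $\|I_{1\otimes1}(k)\|_2^2=(1-q)\|k\|_{(2)}^2$. Furthermore,
$$\|k\|_{(2)}^2=\frac{\ell^{4H}}2\sum_{0\le j,j'<2^n}\Big[\varrho(2j-2j')^2-\varrho(2j-2j'+1)\,\varrho(2j-2j'-1)\Big].$$
The function $\varrho$ is even, $\varrho(0)=1$, and $\sum_{m\ne0}|\varrho(m)|\le1$ by Lemma \ref{lem:cov}(ii). In particular, $|\varrho(m)|\le\frac12$ for $m\ne0$. For each $j$, the sum over $j'$ is therefore at least $1-\frac12$, and $\|k\|_{(2)}^2\ge2^{n-2}\ell^{4H}=\frac18\ell^{4H-1}$.
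\end{proof}

\section{Comparison with the It\^o constructions}\label{sec:ito}

We return to $H=\frac12$, so that $X=W$. For $q\ge0$, the It\^o--Stratonovich correction was identified in $L^2(\vp)$ in \cite{DS18}. It now holds for every $q$, between integrals that both converge in operator norm. Let $\mathrm{Id}\times\Gamma_q$ be the contraction from $\ca\hat\otimes\ca$ to $\ca$ that sends $A\otimes B$ to $A\,\Gamma_q(B)$.

\begin{proposition}
For all $q\in(-1,1)$, $0\le s<t$ and $\bu\in\ca_s\hat\otimes\ca_s$,
$$\XX^2_{st}[\bu]=\int_s^t(\bu\sharp\delta W_{su})\,\dd W_u+\frac{t-s}2\,(\mathrm{Id}\times\Gamma_q)[\bu].$$
\end{proposition}

\begin{proof}
All three terms are continuous in $\bu$, so we may take $\bu=A\otimes B$. Let $\Delta=(u_i)$ be a partition of $[s,t]$, and set $Y_i:=\delta W_{u_iu_{i+1}}$ and $N_i:=Y_iBY_i-(u_{i+1}-u_i)\Gamma_q(B)$. Then
$$\XX^{2,\Delta}_{st}[\bu]=\sum_i(\bu\sharp\delta W_{su_i})\,Y_i+\frac{t-s}2A\,\Gamma_q(B)+\frac12A\sum_iN_i .$$
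As $|\Delta|\to0$, the left-hand side converges by (\ref{rate}), and the first sum converges to the It\^o integral by Theorem \ref{thm:bg}. By (P3), $N_i$ belongs to $\cb_{u_{i+1}}$ and is orthogonal to $\cb_{u_i}$. Hence $\|\sum_iN_i\|_2^2=\sum_i\|N_i\|_2^2=O(|\Delta|)$, which identifies the limit.
\end{proof}

Finally, Theorem \ref{thm:bg} solves It\^o equations directly in $\ca$, with less regular coefficients than the rough approach requires.

\begin{corollary}
Let $q\in(-1,1)$ and $f_i\in\mathbf F_1$. Then equation (\ref{eq}), driven by $W$ and read in the It\^o sense, has a unique self-adjoint, adapted, norm-continuous solution $Y:[0,\infty)\to\ca$.
\end{corollary}

\begin{proof}
For self-adjoint $y,y'$, one has $\|e^{\imath\xi y}-e^{\imath\xi y'}\|\le|\xi|\,\|y-y'\|$. So $F(y):=\sum_if_i(y)\otimes g_i(y)$ is bounded and Lipschitz with values in $\ca\hat\otimes\ca$. The map $\Phi(Y)_t:=y_0+\int_0^tF(Y_u)\sharp\dd W_u$ preserves self-adjointness, adaptedness and norm continuity. By (\ref{bg}),
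$$\|\Phi(Y)_t-\Phi(Y')_t\|^2\le c\int_0^t\|Y_u-Y'_u\|^2\,\dd u$$
for some constant $c$. Picard iteration gives existence, and Gronwall's lemma gives uniqueness.
\end{proof}

\end{document}
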